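\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{T}^N}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\vr}{\varrho}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vU}{\mathbf{U}}
\newcommand{\vW}{\mathbf{W}}
\newcommand{\vL}{\boldsymbol{\Lambda}}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\Div}{{\rm div}_x}
\newcommand{\Divy}{{\rm div}_y}
\newcommand{\Grad}{\nabla_x}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\intO}[1]{\int_{\Q} #1 \dd x}
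\newcommand{\ep}{\varepsilon}

\title{On uniqueness for the isentropic Euler system under a one--sided Lipschitz condition: a proof without commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Feireisl, Ghoshal, and Jana proved that a weak solution of the isentropic Euler system is unique among admissible weak solutions, and among dissipative solutions, if it is bounded, stays away from vacuum, has Besov regularity of order larger than $1/2$, and has a one--sided Lipschitz velocity. We give a short self--contained proof that uses no commutator estimate. The Besov solution is first compared with constant states only. The resulting inequality is preserved by convolution, after which it can be evaluated along any other solution. The proof lowers the required integrability exponent to $2$, and a small modification lowers the order of regularity to the optimal threshold $1/3$.
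\end{abstract}

{\bf Keywords:} Isentropic Euler system, relative energy, one--sided Lipschitz condition, dissipative solution, uniqueness.

\section{Introduction}
\label{I}

The density $\vr$ and the momentum $\vm$ of an inviscid isentropic gas obey the \emph{Euler system}
\begin{equation} \label{I1}
\partial_t \vr + \Div \vm = 0,\quad \partial_t \vm + \Div \F(\vr, \vm) = 0,\quad
\F(\vr,\vm) = \frac{\vm \otimes \vm}{\vr} + p(\vr) \mathbb{I},
\end{equation}
where $p(\vr) = a \vr^\gamma$, $a > 0$, $\gamma > 1$. We work on a flat torus $\Q$, $N \geq 1$, with the initial condition
\begin{equation} \label{I2}
\vr(0,\cdot) = \vr_0, \quad \vm(0,\cdot) = \vm_0 .
\end{equation}
The energy density and the initial energy are
\[
e(\vr,\vm) = \frac12 \frac{|\vm|^2}{\vr} + P(\vr), \quad P(\vr) = \frac{p(\vr)}{\gamma - 1}, \quad E_0 = \intO{ e(\vr_0,\vm_0) } .
\]

Whether an energy inequality singles out one solution depends on the data:
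\begin{itemize}
\item In several space dimensions it may fail to do so, see De Lellis and Sz\'ekelyhidi \cite{DS} and Chiodaroli, De Lellis, and Kreml \cite{CDK}.
\item It does so as long as a Lipschitz solution exists, see Dafermos \cite{Daf} and DiPerna \cite{DiP}, and Gwiazda, \'Swierczewska--Gwiazda, and Wiedemann \cite{GSW} for measure--valued solutions.
\item It also does so for Riemann data that generate only rarefaction waves, see Chen and Chen \cite{CC} and Feireisl and Kreml \cite{FK}.
\end{itemize}
Feireisl, Ghoshal, and Jana \cite{FGJ} found a criterion that covers both positive results. A bounded solution $(r, r\vU)$ without vacuum is unique if $r$ and $\vU$ belong to $B^{\alpha,\infty}_q$ for positive times, with $\alpha > \frac12$ and $q \geq \frac{4\gamma}{\gamma-1}$, and the symmetric part of $\Grad \vU$ is bounded below by an integrable function of time. Our aim is to give a simpler proof of this theorem.

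The distance between two solutions is measured, as usual, by the \emph{relative energy}
\begin{equation} \label{I3}
\E(\vr,\vm \,|\, r,\vU) = \frac12 \vr \left| \frac{\vm}{\vr} - \vU \right|^2 + P(\vr \,|\, r), \quad
P(\vr \,|\, r) = P(\vr) - P'(r)(\vr - r) - P(r).
\end{equation}
It is non--negative and vanishes only if $(\vr,\vm) = (r, r\vU)$. In \cite{FGJ}, a regularization of $(r,\vU)$ is inserted in the relative energy inequality satisfied by $(\vr,\vm)$. The regularized functions solve \eqref{I1} only up to a residual, and this residual gets multiplied by $(\vr,\vm)$, which has no regularity. The residual must therefore vanish in a strong norm. This is achieved by an estimate for the gradient of a commutator, which is the technical core of \cite{FGJ} and the source of the condition on $q$. The same route is taken by Ghoshal, Jana, and Koumatos \cite{GJK} for general systems, where the result of \cite{FGJ} is recovered, and by Ghoshal and Jana \cite{GJ} for the complete Euler system. See also \cite{GJW} for solutions with vacuum.

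We arrange the argument so that the residual never meets the irregular solution.
\begin{itemize}
\item We first take $(\vr,\vm)$ \emph{constant}. The residual is then multiplied by functions of $(r,\vU)$ alone, so it only has to vanish in $H^{-1/2}$. This follows from dominated convergence, and gives a differential inequality for $\E$.
\item That inequality is linear, with constant coefficients, in a fixed list of functions of $(t,x)$. Convolution preserves it \emph{without any error} and makes it valid at every point for every state. At each point we may then choose the state to be the value of the other solution.
\end{itemize}
No commutator appears, and the other solution enters only through the weak formulation and the bound on its energy. In particular, no relative energy inequality has to be derived for it beforehand, and dissipative solutions require just one extra line of computation.

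The ingredients are classical. The identity \eqref{R3} below is the local relative entropy identity of \cite{Daf, DiP}. Passing from constants to solutions by convolution is a form of Kruzhkov's doubling of variables \cite{Kru}. The linear dependence on the test function is also exploited in the variational formulations of Brenier \cite{Bre} and of Eiter and Lasarzik \cite{EL}. Lemma \ref{RL} is the standard duality of $H^{1/2}$ and $H^{-1/2}$. Our contribution is the order in which these tools are used.

Section \ref{P} contains the statement of the theorem, and Sections \ref{R} and \ref{C} contain the two steps of its proof. Dissipative solutions are treated in Section \ref{D}. Section \ref{Z} is a supplement that is not used elsewhere. It shows that the same scheme works for $\alpha > \frac13$, a range obtained in \cite{GJ} when \emph{both} solutions have Besov regularity.

\section{Preliminaries, main result}
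\label{P}

We use the conventions $e(0,0) = 0$, $\F(0,0) = 0$, and $e(0,\vm) = \infty$ for $\vm \ne 0$. The states of finite energy are thus the pairs $(\vr, \vr \vu)$ with $\vr \geq 0$ and $\vu \in \R^N$.

A \emph{weak solution} in $[0,T) \times \Q$ is a pair $\vr \geq 0$, $\vm$ that satisfies \eqref{I2} and
\begin{align}
\left[ \intO{ \vr \varphi } \right]_{t=s}^{t=\tau} &= \int_s^\tau \intO{ \big( \vr \partial_t \varphi + \vm \cdot \Grad \varphi \big) } \dd t, \label{P1} \\
\left[ \intO{ \vm \cdot \bfphi } \right]_{t=s}^{t=\tau} &= \int_s^\tau \intO{ \big( \vm \cdot \partial_t \bfphi + \F(\vr,\vm) : \Grad \bfphi \big) } \dd t \label{P2}
\end{align}
for all $0 \leq s \leq \tau < T$ and all $\varphi$, $\bfphi$ of class $C^1$ in $[s,\tau] \times \Q$. We call it \emph{admissible} if
\begin{equation} \label{P3}
\intO{ e(\vr,\vm)(\tau,\cdot) } \leq E_0 < \infty \quad \mbox{for all } 0 \leq \tau < T.
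\end{equation}
In \cite{FGJ} the energy is also required to be non--increasing, which we shall not need. Put $\Gamma = \frac{2\gamma}{\gamma+1} \in (1,\gamma)$. By Young's inequality, $\vr^\Gamma + |\vm|^\Gamma \leq C (1 + e(\vr,\vm))$. Hence \eqref{P1}--\eqref{P3} imply that
\begin{equation} \label{P4}
t \mapsto (\vr,\vm)(t,\cdot) \ \mbox{is bounded and weakly continuous in } L^\Gamma(\Q) \mbox{ on } [0,T).
\end{equation}

\subsection{Besov spaces}

We write $y = (t,x)$ and $\delta_z v = v(\cdot + z) - v$ for $z \in \R^{N+1}$. For $0 < \alpha < 1$, a function $v \in L^q(Q)$ belongs to $B^{\alpha,\infty}_q(Q)$ if $\| \delta_z v \|_{L^q(Q)} \leq C |z|^\alpha$ whenever $Q + z \subset (0,T) \times \Q$. Suppose that this holds for some $q \geq 2$ and $Q = (\sigma,T) \times \Q$, for every $\sigma > 0$. Then, for every compact interval $I \subset (0,T)$,
\begin{equation} \label{P5}
\| \delta_z v \|_{L^2(I \times \Q)} \leq C(I) |z|^\alpha \quad \mbox{for all small } z.
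\end{equation}
This is the only property of Besov spaces that we use.

By $[v]_\ep = \eta_\ep * v$ we denote the convolution in space and time with a standard non--negative kernel supported in $\{ |y| < \ep \}$. It is defined for $\ep < t < T - \ep$.

\subsection{Main result}

The following is \cite[Theorem 2.1]{FGJ}, with the condition $q \geq \frac{4\gamma}{\gamma-1}$ relaxed to $q \geq 2$.

\begin{Theorem} \label{TP}
Let $(\vr,\vm)$ be an admissible weak solution of \eqref{I1}, \eqref{I2} in $[0,T) \times \Q$. Let $(r, r\vU)$ be a weak solution with the same initial data and the following properties:
\begin{itemize}
\item $r, \vU \in C([0,T]; L^1(\Q))$, and there are constants such that
\begin{equation} \label{P6}
0 < \underline{r} \leq r \leq \overline{r}, \quad |\vU| \leq \overline{U} \quad \mbox{a.e.};
\end{equation}
\item for some $\alpha > \frac12$ and $q \geq 2$,
\begin{equation} \label{P7}
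r, \vU \in B^{\alpha,\infty}_q((\sigma,T) \times \Q) \quad \mbox{for every } \sigma > 0;
\end{equation}
\item there is $D \in L^1(0,T)$ such that, for a.a. $t \in (0,T)$,
\begin{equation} \label{P8}
\intO{ \Big( - (\xi \cdot \vU(t,\cdot)) \, \xi \cdot \Grad \varphi + D(t) |\xi|^2 \varphi \Big) } \geq 0
\end{equation}
for all $\xi \in \R^N$ and all non--negative $\varphi \in C^\infty(\Q)$.
\end{itemize}
Then $\vr = r$ and $\vm = r \vU$ a.e. in $(0,T) \times \Q$.
\end{Theorem}

Taking $\varphi = 1$ in \eqref{P8} shows that $D \geq 0$. Taking translates of $\eta_\ep$ and integrating in time gives
\begin{equation} \label{P9}
\Grad [\vU]_\ep : (\xi \otimes \xi) \geq - [D]_\ep |\xi|^2 \ \mbox{ for all } \xi \in \R^N, \quad \mbox{and hence} \quad \Div [\vU]_\ep \geq - N [D]_\ep .
\end{equation}
Throughout the paper, $\kappa = \max \{ 2, N(\gamma-1) \}$.

\section{Relative energy inequality for constant states}
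\label{R}

In this section $(\vr,\vm) = (\vr, \vr\vu)$ is a \emph{constant} state, with $\vr \geq 0$ and $\vu \in \R^N$. We put
\begin{equation} \label{R1}
\vw = \vU - \vu, \quad \E = \frac12 \vr |\vw|^2 + P(\vr \,|\, r), \quad \mathcal{Q} = \E \vu + \big( p(r) - p(\vr) \big) \vw .
\end{equation}

\begin{Proposition} \label{RP}
Let $r$, $\vU$ be as in Theorem \ref{TP}. Then, for every constant state,
\begin{equation} \label{R2}
\partial_t \E + \Div \mathcal{Q} \leq \kappa D \E \quad \mbox{in } \mathcal{D}'((0,T) \times \Q).
\end{equation}
\end{Proposition}

The regularity hypothesis \eqref{P7} enters only through the next lemma. We regard $\V = (r,\vU)$ as a function on $(0,T) \times \R^N$ that is periodic in $x$. Both $\V$ and $[\V]_\ep$ take values in the compact convex set $K$ defined by the bounds \eqref{P6}.

\begin{Lemma} \label{RL}
Let $f : K \to \R$ and $G : K \to \R^{N+1}$ be smooth. If $\Divy G(\V) = 0$ in $\mathcal{D}'$, then
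\[
f([\V]_\ep) \, \Divy G([\V]_\ep) \to 0 \quad \mbox{in } \mathcal{D}' \mbox{ as } \ep \to 0.
\]
\end{Lemma}

\begin{proof}
For $v \in L^2(\R^{N+1})$, Plancherel's theorem and scaling give
\[
|v|_{1/2}^2 := \int_{\R^{N+1}} \frac{\| \delta_z v \|_{L^2}^2}{|z|^{N+2}} \dd z = c_N \int_{\R^{N+1}} |\zeta| \, |\hat v(\zeta)|^2 \dd \zeta, \quad c_N > 0 .
\]
Let $\varphi, \chi \in C^\infty_c((0,T) \times \R^N)$, with $\chi = 1$ on the support of $\varphi$, and set
\[
a_\ep = \varphi f([\V]_\ep), \quad b_\ep = \chi \big( G([\V]_\ep) - G(\V) \big).
\]
Since $\Divy G(\V) = 0$, Plancherel's theorem and the Cauchy--Schwarz inequality yield
\[
\left| \int \varphi f([\V]_\ep) \, \Divy G([\V]_\ep) \dd y \right| = \left| \int \nabla_y a_\ep \cdot b_\ep \dd y \right| \leq C \, |a_\ep|_{1/2} \, |b_\ep|_{1/2} .
\]
The bound \eqref{P5} is preserved by convolution, by composition with a Lipschitz function, and by multiplication with a test function. Hence, uniformly for small $\ep$,
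\[
\| \delta_z a_\ep \|_{L^2}^2 + \| \delta_z b_\ep \|_{L^2}^2 \leq C \min \{ 1, |z|^{2\alpha} \} \quad \mbox{for all } z \in \R^{N+1}.
\]
As $\alpha > \frac12$, the right--hand side divided by $|z|^{N+2}$ is integrable. Thus $|a_\ep|_{1/2}$ stays bounded. Moreover $b_\ep \to 0$ in $L^2$, so $|b_\ep|_{1/2} \to 0$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{RP}]
For arbitrary smooth $r > 0$ and $\vU$, introduce the residuals
\[
\mathbf{A} = \partial_t \vU + \vU \cdot \Grad \vU + \Grad P'(r), \quad
B = \partial_t P'(r) + \vU \cdot \Grad P'(r) + p'(r) \Div \vU .
\]
Using $p'(r) = r P''(r)$ and $\vu = \vU - \vw$, we compute
\begin{align*}
(\partial_t + \vu \cdot \Grad) \E
&= \vr \vw \cdot (\partial_t + \vu \cdot \Grad) \vU + (r - \vr) (\partial_t + \vu \cdot \Grad) P'(r) \\
&= \vr \vw \cdot \big( \mathbf{A} - \vw \cdot \Grad \vU - \Grad P'(r) \big) + (r - \vr) \big( B - \vw \cdot \Grad P'(r) - p'(r) \Div \vU \big)
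\end{align*}
and
\[
\Div \big[ \big( p(r) - p(\vr) \big) \vw \big] = r \vw \cdot \Grad P'(r) + \big( p(r) - p(\vr) \big) \Div \vU .
\]
In the sum, the terms with $\vw \cdot \Grad P'(r)$ cancel. Since $p = (\gamma-1)P$, we are left with
\begin{equation} \label{R3}
\partial_t \E + \Div \mathcal{Q} = - \vr \, \Grad \vU : (\vw \otimes \vw) - (\gamma - 1) P(\vr \,|\, r) \Div \vU + \vr \vw \cdot \mathbf{A} + (r - \vr) B .
\end{equation}
The residuals are combinations of the two conservation laws:
\begin{align*}
r \mathbf{A} &= \big[ \partial_t (r\vU) + \Div \F(r, r\vU) \big] - \vU \big[ \partial_t r + \Div (r\vU) \big], \\
B &= P''(r) \big[ \partial_t r + \Div (r \vU) \big].
\end{align*}

Now apply \eqref{R3} to $[r]_\ep$, $[\vU]_\ep$. As $\vr$ and $\vu$ are constant, the last two terms are finite sums of expressions of the form considered in Lemma \ref{RL}, so they tend to zero in $\mathcal{D}'$. By \eqref{P9}, the first two terms on the right add up to at most $\kappa [D]_\ep \E(\vr,\vm \,|\, [r]_\ep, [\vU]_\ep)$. Finally, $[\V]_\ep \to \V$ boundedly a.e. and $[D]_\ep \to D$ in $L^1_{\rm loc}$, so the limit $\ep \to 0$ gives \eqref{R2}.
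\end{proof}

\section{From constant states to weak solutions}
\label{C}

We now prove Theorem \ref{TP}. Set
\[
\psi = P'(r) - \frac12 |\vU|^2, \quad \vL = \big( \psi, \vU, p(r) \big), \quad \vW = (\vr, \vm, -1).
\]
Since $r P'(r) - P(r) = p(r)$, expanding \eqref{R1} gives
\begin{equation} \label{C1}
\E = e - \vW \cdot \vL, \quad \mathcal{Q} = \big( e + p(\vr) \big) \vu - \psi \vm - \F \vU + p(r) \vU ,
\end{equation}
where $e = e(\vr,\vm)$ and $\F = \F(\vr,\vm)$. The state is still constant, so the convolution of \eqref{R2} with $\eta_\ep$ reads
\begin{equation} \label{C2}
\vW \cdot \partial_t [\vL]_\ep + \vm \cdot \Grad [\psi]_\ep + \F : \Grad [\vU]_\ep - \Div [p(r) \vU]_\ep
\geq - \kappa \big( e \, [D]_\ep - \vW \cdot [D \vL]_\ep \big).
\end{equation}

The functions $[\,\cdot\,]_\ep$ in \eqref{C2} are smooth and do not depend on the state. Thus \eqref{C2} holds at \emph{every} point $(t,x) \in (\ep, T-\ep) \times \Q$ for \emph{every} state of finite energy. We may therefore choose, at a.a. $(t,x)$, the value $(\vr,\vm)(t,x)$ of the admissible weak solution. From now on $\vW = \vW(t,x)$ refers to this solution.

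Integrate over $(s,\tau) \times \Q$, where $\ep < s < \tau < T - \ep$. On the left, the divergence drops out, and we use \eqref{P1} with $\varphi = [\psi]_\ep$ and \eqref{P2} with $\bfphi = [\vU]_\ep$. On the right we use \eqref{P3} and the fact that $[D]_\ep \geq 0$ depends only on $t$. The result is
\begin{equation} \label{C3}
\left[ \intO{ \vW \cdot [\vL]_\ep } \right]_{t=s}^{t=\tau} \geq - \kappa \int_s^\tau \left( E_0 [D]_\ep - \intO{ \vW \cdot [D \vL]_\ep } \right) \dd t .
\end{equation}

Let $\Gamma' < \infty$ be the exponent conjugate to $\Gamma$. As $r$, $\vU$ satisfy \eqref{P6} and are continuous in $L^1$, we have $\vL \in C([0,T]; L^{\Gamma'}(\Q))$. Hence $[\vL]_\ep \to \vL$ in $L^{\Gamma'}(\Q)$ at $t = s,\tau$, and $[D\vL]_\ep \to D \vL$ in $L^1(s,\tau; L^{\Gamma'}(\Q))$. In view of \eqref{P4}, the limit $\ep \to 0$ in \eqref{C3} is
\begin{equation} \label{C4}
\Phi(\tau) \leq \Phi(s) + \kappa \int_s^\tau D \Phi \dd t, \quad \mbox{where} \quad \Phi(t) = E_0 - \intO{ (\vW \cdot \vL)(t,\cdot) } .
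\end{equation}
The function $\Phi$ is continuous on $[0,T)$, since $\vW$ is weakly and $\vL$ is strongly continuous in time. By \eqref{C1} and \eqref{P3},
\[
\Phi(t) \geq \intO{ \E(\vr,\vm \,|\, r,\vU)(t,\cdot) } \geq 0, \quad
\Phi(0) = \intO{ \E \big( \vr_0, \vm_0 \,|\, r(0,\cdot), \vU(0,\cdot) \big) } = 0 .
\]
Letting $s \to 0$ in \eqref{C4} and applying Gronwall's lemma, we get $\Phi \equiv 0$. Thus $\E = 0$ a.e., and Theorem \ref{TP} is proved. \qed

\section{Dissipative solutions}
\label{D}

\subsection{Definition}

A pair $(\vr,\vm)$ satisfying \eqref{I2} and \eqref{P4} will be called a \emph{dissipative solution} with initial energy $E_0 < \infty$ if there exist
\begin{itemize}
\item a Young measure $\mathcal{V}_{t,x}$ on $[0,\infty) \times \R^N$ with barycenter $(\vr,\vm)(t,x)$,
\item a non--negative measure $\mathfrak{D}(t)$ and a positive semidefinite matrix--valued measure $\mathfrak{R}(t)$ on $\Q$, both weakly--$*$ measurable in $t$,
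\end{itemize}
with the following properties. Identity \eqref{P1} holds, identity \eqref{P2} holds with $\F(\vr,\vm) \dd x$ replaced by $\langle \mathcal{V}_{t,x}; \F \rangle \dd x + \dd \mathfrak{R}(t)$, and
\begin{equation} \label{D1}
\intO{ \langle \mathcal{V}_{t,x}; e \rangle } + \mathfrak{D}(t)(\Q) \leq E_0, \quad {\rm tr}\, \mathfrak{R}(t) \leq \kappa \mathfrak{D}(t) \quad \mbox{for a.a. } t .
\end{equation}

This class contains the dissipative solutions of Breit, Feireisl, and Hofmanov\'a \cite{BFH}, which are the ones considered in \cite[Section 5]{FGJ}. They come with non--negative concentration measures related by
$\mathfrak{C}_{\rm press} = (\gamma-1) \mathfrak{C}_{\rm int}$ and $\int_{S^{N-1}} \dd \mathfrak{C}_{\rm conv} = 2 \mathfrak{C}_{\rm kin}$, and it suffices to take
\[
\mathfrak{D} = \mathfrak{C}_{\rm kin} + \mathfrak{C}_{\rm int}, \quad
\mathfrak{R} = \int_{S^{N-1}} \xi \otimes \xi \dd \mathfrak{C}_{\rm conv} + \mathfrak{C}_{\rm press} \mathbb{I} .
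\]
Indeed, ${\rm tr}\, \mathfrak{R} = 2 \mathfrak{C}_{\rm kin} + N (\gamma-1) \mathfrak{C}_{\rm int} \leq \kappa \mathfrak{D}$.

\subsection{Uniqueness}

The next statement contains the second uniqueness theorem of \cite{FGJ}.

\begin{Theorem} \label{TD}
Theorem \ref{TP} remains true if $(\vr,\vm)$ is only a dissipative solution with initial energy $E_0 = \intO{ e(\vr_0,\vm_0) }$. Moreover, $\mathcal{V}_{t,x}$ is the Dirac mass at $(r, r\vU)(t,x)$ for a.a. $(t,x)$, and $\mathfrak{D}$, $\mathfrak{R}$ vanish for a.a. $t$.
\end{Theorem}

\begin{proof}
For a.a. $(t,x)$, the measure $\mathcal{V}_{t,x}$ is carried by states of finite energy. Average \eqref{C2} with respect to it, integrate over $\Q$, and add the inequality
\[
\int_{\Q} \Grad [\vU]_\ep : \dd \mathfrak{R}(t) \geq - [D]_\ep \, {\rm tr}\, \mathfrak{R}(t)(\Q) \geq - \kappa [D]_\ep \, \mathfrak{D}(t)(\Q),
\]
which follows from \eqref{P9}. After integration in time, the weak formulation and \eqref{D1} give exactly \eqref{C3}, and hence \eqref{C4}. As before, $\Phi$ is continuous and $\Phi(0) = 0$, while now
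\[
\Phi(t) \geq \intO{ \big\langle \mathcal{V}_{t,x}; \E(\,\cdot\, |\, r,\vU) \big\rangle } + \mathfrak{D}(t)(\Q) \geq 0 \quad \mbox{for a.a. } t .
\]
Gronwall's lemma gives $\Phi \equiv 0$, and all the assertions follow.
\end{proof}

\section{The Onsager exponent}
\label{Z}

Lemma \ref{RL} asks only for convergence in the sense of distributions. It therefore holds under the regularity familiar from Onsager's conjecture. The argument below is that of Constantin, E, and Titi \cite{CET}, in the form used for general conservation laws by Gwiazda, Mich\'alek, and \'Swierczewska--Gwiazda \cite{GMS}.

\begin{Theorem} \label{TZ}
Theorems \ref{TP} and \ref{TD} remain true if \eqref{P7} is replaced by
\begin{equation} \label{Z1}
\| \delta_z (r,\vU) \|^3_{L^3(I \times \Q)} = o(|z|) \ \mbox{ as } z \to 0, \ \mbox{ for every compact interval } I \subset (0,T).
\end{equation}
In particular, regularity $B^{\alpha,\infty}_3$ with $\alpha > \frac13$ is sufficient.
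\end{Theorem}

\begin{proof}
Only Lemma \ref{RL} needs a new proof. Put
\[
\omega_\ep(y) = \left( \ep^{-N-1} \int_{|z| < \ep} |\V(y-z) - \V(y)|^3 \dd z \right)^{1/3} .
\]
By H\"older's inequality, $|[\V]_\ep - \V| + \ep |\nabla_y [\V]_\ep| \leq C \omega_\ep$. By Taylor's formula at $\V(y)$, both $G([\V]_\ep)$ and $[G(\V)]_\ep$ differ from $G(\V) + G'(\V) ([\V]_\ep - \V)$ by at most $C \omega_\ep^2$. Since $\Divy [G(\V)]_\ep = 0$, we obtain
\begin{align*}
\left| \int \varphi f([\V]_\ep) \, \Divy G([\V]_\ep) \dd y \right|
&= \left| \int \nabla_y \big( \varphi f([\V]_\ep) \big) \cdot \big( G([\V]_\ep) - [G(\V)]_\ep \big) \dd y \right| \\
&\leq C \int_{{\rm supp}\, \varphi} \big( \omega_\ep^2 + \ep^{-1} \omega_\ep^3 \big) \dd y .
\end{align*}
This tends to zero because $\int_{{\rm supp}\, \varphi} \omega_\ep^3 \dd y = o(\ep)$ by \eqref{Z1}.
\end{proof}

\begin{Remark}
One cannot replace $o(|z|)$ by $O(|z|)$ in \eqref{Z1}, as a rarefaction shock shows. Take $r_- > r_+ > 0$ close to each other, put $p_\pm = p(r_\pm)$, and define $j > 0$ by $j^2 (1/r_+ - 1/r_-) = p_- - p_+$. The states $r_\pm$, $U_\pm = j/r_\pm$, placed in $\pm x_1 > 0$, form a stationary one--dimensional weak solution with $U_- < U_+$.

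Choose periodic data, depending on $x_1$ only, that agree with these states near $x_1 = 0$ and are smooth with positive density elsewhere. Smooth data have a $C^1$ solution for a short time, and it propagates with finite speed \cite[Chapter 5]{DafB}. So for small $T$ there is a weak solution that keeps the stationary jump and is $C^1$ away from it. It satisfies the hypotheses of Theorem \ref{TZ} with $O(|z|)$ in \eqref{Z1}. Its energy grows, per unit area of the jump, at the rate
\[
j \left[ \frac12 U^2 + P'(r) \right]_-^+ = j \left( \frac12 \Big( \frac{1}{r_+} + \frac{1}{r_-} \Big) (p_- - p_+) - \int_{p_+}^{p_-} \frac{{\rm d} p}{r} \right) > 0,
\]
because $1/r$ is a strictly convex function of $p$. On the other hand, the Riemann problem for two nearby states has a self--similar solution satisfying the local energy inequality \cite[Chapter 9]{DafB}. Inserting it in place of the jump gives, for small $T$, a different and admissible weak solution with the same data.
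\end{Remark}

\begin{thebibliography}{99}

\bibitem{BFH} D.~Breit, E.~Feireisl, and M.~Hofmanov\'a. Solution semiflow to the isentropic Euler system. {\em Arch. Ration. Mech. Anal.}, 235:167--194, 2020.

\bibitem{Bre} Y.~Brenier. The initial value problem for the Euler equations of incompressible fluids viewed as a concave maximization problem. {\em Comm. Math. Phys.}, 364:579--605, 2018.

\bibitem{CC} G.-Q.~Chen and J.~Chen. Stability of rarefaction waves and vacuum states for the multidimensional Euler equations. {\em J. Hyperbolic Differ. Equ.}, 4:105--122, 2007.

\bibitem{CDK} E.~Chiodaroli, C.~De Lellis, and O.~Kreml. Global ill-posedness of the isentropic system of gas dynamics. {\em Comm. Pure Appl. Math.}, 68:1157--1190, 2015.

\bibitem{CET} P.~Constantin, W.~E, and E.~S.~Titi. Onsager's conjecture on the energy conservation for solutions of Euler's equation. {\em Comm. Math. Phys.}, 165:207--209, 1994.

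\bibitem{Daf} C.~M.~Dafermos. The second law of thermodynamics and stability. {\em Arch. Ration. Mech. Anal.}, 70:167--179, 1979.

\bibitem{DafB} C.~M.~Dafermos. {\em Hyperbolic Conservation Laws in Continuum Physics}. Fourth edition, Springer, Berlin, 2016.

\bibitem{DS} C.~De Lellis and L.~Sz\'ekelyhidi, Jr. On admissibility criteria for weak solutions of the Euler equations. {\em Arch. Ration. Mech. Anal.}, 195:225--260, 2010.

\bibitem{DiP} R.~J.~DiPerna. Uniqueness of solutions to hyperbolic conservation laws. {\em Indiana Univ. Math. J.}, 28:137--188, 1979.

\bibitem{EL} T.~Eiter and R.~Lasarzik. Existence of energy-variational solutions to hyperbolic conservation laws. arXiv:2211.12307.

\bibitem{FGJ} E.~Feireisl, S.~S.~Ghoshal, and A.~Jana. On uniqueness of dissipative solutions to the isentropic Euler system. {\em Comm. Partial Differential Equations}, 44:1285--1298, 2019. arXiv:1903.11687.

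\bibitem{FK} E.~Feireisl and O.~Kreml. Uniqueness of rarefaction waves in multidimensional compressible Euler system. {\em J. Hyperbolic Differ. Equ.}, 12:489--499, 2015.

\bibitem{GJ} S.~S.~Ghoshal and A.~Jana. Uniqueness of dissipative solutions to the complete Euler system. arXiv:1905.06919.

\bibitem{GJK} S.~S.~Ghoshal, A.~Jana, and K.~Koumatos. On the uniqueness of solutions to hyperbolic systems of conservation laws. arXiv:2007.10923.

\bibitem{GJW} S.~S.~Ghoshal, A.~Jana, and E.~Wiedemann. Weak-strong uniqueness for the isentropic Euler equations with possible vacuum. arXiv:2103.16560.

\bibitem{GMS} P.~Gwiazda, M.~Mich\'alek, and A.~\'Swierczewska--Gwiazda. A note on weak solutions of conservation laws and energy/entropy conservation. {\em Arch. Ration. Mech. Anal.}, 229:1223--1238, 2018.

\bibitem{GSW} P.~Gwiazda, A.~\'Swierczewska--Gwiazda, and E.~Wiedemann. Weak-strong uniqueness for measure-valued solutions of some compressible fluid models. {\em Nonlinearity}, 28:3873--3890, 2015.

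\bibitem{Kru} S.~N.~Kruzhkov. First order quasilinear equations in several independent variables. {\em Math. USSR Sb.}, 10:217--243, 1970.

\end{thebibliography}

\end{document}
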